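\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\bigO}{\mathcal O}

\title{A Coulomb gas approach to the lower tail of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lower tail of the narrow wedge solution of the KPZ equation is governed by a Fredholm determinant of a deformed Airy kernel. Cafasso and Claeys found uniform asymptotics for this determinant by Riemann--Hilbert analysis.

We give a short real-variable proof of their theorem, with one of its two error terms removed. The max-min principle replaces the Airy point process by a GUE of polynomial size. The inequalities of Szeg\H{o} and Jensen then identify the logarithm of the determinant with an electrostatic energy, up to the square of a logarithm.
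\end{abstract}

\tableofcontents

\section{Introduction}

Kardar, Parisi, and Zhang \cite{KPZ} proposed to describe a randomly growing interface by the equation
\[
\partial_T\mathcal H=\tfrac12\partial_X^2\mathcal H+\tfrac12(\partial_X\mathcal H)^2+\xi,
\]
driven by a space-time white noise $\xi$. Its narrow wedge solution $\mathcal H(T,X)$ is the logarithm of the solution of the stochastic heat equation started from a Dirac mass. The law of $\Upsilon_T=T^{-1/3}(\mathcal H(2T,0)+T/12)$ was determined in \cite{ACQ}. In the form given to it in \cite{BG}, the result reads
\begin{equation}\label{def:Q}
Q(s,T):=\E\Big[e^{-e^{T^{1/3}(\Upsilon_T+s)}}\Big]
=\det\Big(1-\sigma\big(T^{1/3}(x+s)\big)K^{\Ai}(x,y)\Big),
\end{equation}
where
\[
\sigma(x)=\frac1{1+e^{-x}},\qquad K^{\Ai}(x,y)=\int_0^\infty \Ai(x+z)\Ai(y+z)\,dz .
\]
Thus $Q$ is a multiplicative statistic of the Airy point process, and its decay as $s\to+\infty$ encodes the lower tail of $\Upsilon_T$.

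\medskip

Corwin and Ghosal \cite{CG} proved upper and lower bounds for this tail. The large deviation rate function was predicted in \cite{SMP,CGKLT}, and Tsai \cite{Tsai} established it using the stochastic Airy operator. Cafasso and Claeys \cite{CC} went beyond the leading order. They expressed the logarithmic derivatives of $Q$ through a $2\times2$ Riemann--Hilbert problem and analyzed it by nonlinear steepest descent. Charlier, Claeys, and Ruzza \cite{CCR} refined this analysis and reached a bounded error for all $s\ge s_0$, $T\ge T_0$. To our knowledge, these are the only earlier proofs at the precision of \cite{CC}.

\medskip

The prediction in \cite{CGKLT} came from a simpler picture: view the Airy point process as the edge of a Coulomb gas, and minimize the energy. Zhong \cite{Zhong1,Zhong2} justified this picture at the level of large deviations. We show that it gives the whole expansion of \cite{CC}, for two reasons. First, a gas of $n\approx s^{60}$ particles already reproduces $Q$, up to a negligible shift of $s$ and an error much smaller than $Q$. Second, the logarithm of its partition function equals $n\log2\pi$ minus the minimal energy, with an error of only $\bigO(\log^2n)$.

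\subsection*{Statement of results}

Set
\[
\phi(y)=\frac{4}{15\pi^6}(1+\pi^2y)^{5/2}-\frac{4}{15\pi^6}-\frac{2y}{3\pi^4}-\frac{y^2}{2\pi^2},
\qquad
\Phi(s,T)=T^2\phi(sT^{-2/3})+\frac16\sqrt{1+\frac{\pi^2s}{T^{2/3}}}.
\]

\begin{theorem}\label{thm:main}
Fix $M>0$. As $s\to+\infty$, uniformly for $M^{-1}\le T\le Ms^{3/2}$,
\[
\log Q(s,T)=-\Phi(s,T)+\bigO(\log^2s).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{CC}, where the error is $\bigO(\log^2s)+\bigO(T^{1/3})$. We do not recover the finer result of \cite{CCR}. Tail bounds follow by the argument of \cite{CG,CC}.

\begin{corollary}
Fix $M,\eta>0$ and put $\tilde s=s+(3+\eta)T^{-1/3}\log s$. There is a constant $C$ such that, for large $s$ and $M^{-1}\le T\le Ms^{3/2}$,
\[
-\Phi(\tilde s,T)-C\log^2s\le\log\mathbb P(\Upsilon_T<-s)\le-\Phi(s,T)+C\log^2s.
\]
\end{corollary}

\begin{proof}
Splitting the expectation in \eqref{def:Q} according to the sign of $\Upsilon_T+s$ gives
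$Q(\tilde s,T)-e^{-s^{3+\eta}}\le\mathbb P(\Upsilon_T<-s)\le e\,Q(s,T)$.
The subtracted term is negligible because $\Phi(\tilde s,T)=\bigO(s^3)$.
\end{proof}

\begin{remark}
The proof needs no Riemann--Hilbert problem, and no asymptotics of Airy functions or orthogonal polynomials. It rests on classical facts, which are stated where they are used; the deepest is the strong Szeg\H{o} theorem. Several ideas have earlier sources.
\begin{enumerate}
\item Approximating the Airy point process by a GUE of polynomial size, with a stretched exponential error, is due to Zhong \cite[Theorem 1.5]{Zhong1}, who couples the stochastic Airy operator to a tridiagonal model. We prove the comparison we need directly, from two Gaussian kernels which appear side by side in \cite{Joh07}.
\item Changing variables in the Coulomb gas integral to bound it from below goes back to Johansson \cite{Joh88}. Transport between equilibrium measures is used in \cite{Shch,BFG}.
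\item At leading order, the energy of Section \ref{sec:Q} was computed in \cite{CGKLT}. Variational formulas closely related to \eqref{def:p} appear in \cite{KLD,Tsai}.
\end{enumerate}
\end{remark}

Section \ref{sec:GUE} reduces $Q$ to a ratio of two partition functions. Section \ref{sec:eq} describes the corresponding equilibrium measures, and Section \ref{sec:Z} estimates the partition functions by their energies. Section \ref{sec:Q} evaluates the energy difference and completes the proof.

\section{GUE approximation of $Q(s,T)$}\label{sec:GUE}

From now on $M$ is fixed, $s$ is sufficiently large, and all constants depend only on $M$. We write
\[
\gamma=T^{1/3},\qquad n=\lceil s^{60}\rceil,\qquad \epsilon=\tfrac12n^{-1/3},\qquad R_0=\frac1{2\epsilon^2},\qquad\delta=s^{-2}.
\]
Thus $M^{-1/3}\le\gamma\le M^{1/3}s^{1/2}$, $\epsilon\le s^{-20}$, and $\epsilon R_0^2=2n$. Define
\[
f(x)=\log(1+e^{\gamma x}),\qquad W(x)=\epsilon(x+R_0)^2,\qquad V_r(x)=W(x)+f(x+r),
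\]
and
\[
Z_n(V)=\frac1{n!}\int_{\R^n}\prod_{j<k}(x_j-x_k)^2\prod_{j=1}^ne^{-V(x_j)}dx_j,
\qquad Q_n(r)=\frac{Z_n(V_r)}{Z_n(W)}.
\]
The weight $e^{-W}$ defines the GUE of size $n$, in the scaling of its right edge. The goal of this section is the following comparison.

\begin{theorem}\label{thm:GUE}
We have $\;Q_n(s+\delta)-e^{-s^4}\le Q(s,T)\le Q_n(s-\delta)+e^{-s^4}$.
\end{theorem}

We begin with an abstract lemma. Functions act on $L^2(\R)$ by multiplication, and $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:minmax}
Let $\chi,m:\R\to(0,1]$ be nondecreasing, with $\chi\le2m^2$. Let $P,P'$ be orthogonal projections, one of them of rank $n$, such that $P\chi P$ and $P'\chi P'$ are trace class. If $\kappa=\|(1-P')mP\|_{\rm HS}$, then
\[
\det(1-P'\chi P')\le\det(1-P\chi P)+2n\kappa^{2/3}+2\kappa^2 .
\]
\end{lemma}

\begin{proof}
Let $\lambda_j,\lambda_j'\in[0,1]$ be the eigenvalues of $P\chi P$ and $P'\chi P'$, in decreasing order. We claim that $\lambda'_j\ge\lambda_j-2\kappa^{2/3}$, and we may assume that $\lambda_j>2\kappa^{2/3}$.

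Let $F$ be a unit vector in the span of the first $j$ eigenvectors of $P\chi P$. Then $PF=F$, $\langle F,\chi F\rangle\ge\lambda_j$, and $\|mF\|^2\ge\lambda_j/2$. Put $H=mF/\|mF\|$. The nondecreasing functions $\chi$ and $m^2$ have nonnegative covariance under the probability measure $|F|^2dx$, so $\langle H,\chi H\rangle\ge\lambda_j$. Hence
\[
\langle H,P'\chi P'H\rangle\ge\lambda_j-2\|(1-P')H\|\ge\lambda_j-2\kappa\sqrt{2/\lambda_j}\ge\lambda_j-2\kappa^{2/3}.
\]
These vectors $H$ form the unit sphere of a $j$-dimensional space, and the max-min principle gives the claim.

Next, $\sum_{j>n}\lambda_j\le2\kappa^2$. This is trivial if $P$ has rank $n$. Otherwise, note that the $\lambda_j$ are the squared singular values of $\sqrt\chi P$, which lies within Hilbert--Schmidt distance $\sqrt2\kappa$ of the operator $(\sqrt\chi/m)P'mP$ of rank at most $n$. The lemma now follows from
$\prod_j(1-\lambda_j')-\prod_j(1-\lambda_j)\le\sum_j(\lambda_j-\lambda_j')_+$.
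\end{proof}

We now introduce the projections. The Airy transform $\widehat F(z)=\int F(x)\Ai(x+z)\,dx$ is unitary on $L^2(\R)$ \cite[Lemma 2.1]{BW}. So the operator $A_d$ with kernel $K^{\Ai}(x+d,y+d)$ is an orthogonal projection, and $\|A_dF\|^2=\int_d^\infty|\widehat F|^2$. Let $\psi_0,\psi_1,\dots$ be the orthonormal Hermite functions for the weight $e^{-W}$, and let $K_n$ project onto the span of $\psi_0,\dots,\psi_{n-1}$. For $r=s\pm\delta$ and $\chi(x)=\sigma(\gamma(x+r))=1-e^{-f(x+r)}$, formula \eqref{def:Q} and Andr\'eief's identity give
\begin{equation}\label{eq:dets}
\det(1-A_d\chi A_d)=Q(r-d,T),\qquad \det(1-K_n\chi K_n)=Q_n(r).
\end{equation}

We use two classical Gaussian kernels, written in terms of $v=(x+y)/2$ and $w=x-y$. The first is \cite[Lemma 2.6]{Ok}: for $u>0$,
\begin{equation}\label{eq:Ok}
\mathcal A_u(x,y):=\int_\R e^{uz}\Ai(x+z)\Ai(y+z)\,dz=\frac1{\sqrt{4\pi u}}\exp\Big(\frac{u^3}{12}-uv-\frac{w^2}{4u}\Big).
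\end{equation}
With $u_0=\frac12M^{-1/3}\le\gamma/2$, we have in particular
\begin{equation}\label{eq:diag}
K^{\Ai}(x,x)\le\mathcal A_{u_0}(x,x)=\bigO(e^{-u_0x}),\qquad \chi(x)\le\min\{1,e^{2u_0(x+r)}\},
\end{equation}
so $A_d\chi A_d$ is trace class. The second is Mehler's formula. For $\tau>0$, put
\[
\alpha=\frac{\tanh\epsilon\tau}{\epsilon},\qquad t=\frac{\sinh2\epsilon\tau}{2\epsilon}=\frac{\alpha}{1-\epsilon^2\alpha^2},\qquad B=\frac{\tau-\alpha}{4\epsilon^2},\qquad q_j=e^{-\epsilon\tau(2j+1-2n)}.
\]
Since $2n\epsilon=1/(4\epsilon^2)$, the formula reads
\begin{equation}\label{eq:Mehler}
\mathcal M(x,y):=\sum_{j\ge0}q_j\psi_j(x)\psi_j(y)=\frac1{\sqrt{4\pi t}}\exp\Big(B-\alpha v-\alpha\epsilon^2v^2-\frac{w^2}{4\alpha}\Big).
\end{equation}
We take $\tau=s^7$. Then $\epsilon\tau^2\to0$ and $\epsilon^2\tau^5\to0$, and Taylor expansion gives
\begin{equation}\label{eq:taylor}
\alpha=\tau+\bigO(\epsilon^2\tau^3),\qquad t=\tau+\bigO(\epsilon^2\tau^3),\qquad B=\tau^3/12+o(1).
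\end{equation}

\begin{lemma}\label{lem:incl}
There is a nondecreasing function $m:\R\to(0,1]$ with $\chi\le2m^2$ such that
\[
\|(1-A_{-\delta})K_n\|_{\rm HS}^2=\bigO(ne^{-s^5}),\qquad\|(1-K_n)mA_\delta\|_{\rm HS}^2=\bigO(ne^{-s^5}).
\]
\end{lemma}

\begin{proof}
Both estimates are exponential Markov inequalities. For the first, let $N(z)=\sum_jq_j\widehat\psi_j(z)^2$. For $u>0$, Gaussian integration in $v$ and $w$ gives
\begin{equation}\label{eq:Laplace}
\int_\R e^{uz}N(z)\,dz=\iint\mathcal M\,\mathcal A_u\,dx\,dy
=\frac1{2\epsilon\sqrt{t(u+\alpha)}}\exp\Big(B+\frac{u^3}{12}+\frac{(u+\alpha)^2}{4\alpha\epsilon^2}\Big).
\end{equation}
Fubini's theorem applies by Cauchy--Schwarz, since $(\mathcal M(x,x)\mathcal A_u(x,x))^{1/2}$ is integrable. By Landau's theorem \cite[Chapter II, \S5]{Widder}, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. The right side of \eqref{eq:Laplace} is analytic for $\operatorname{Re}u>-\alpha$, so it equals the left side for all $u>-\alpha$.

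Take $u=\epsilon-\alpha$. The exponent in \eqref{eq:Laplace} is then $o(1)$, by \eqref{eq:taylor}. As $q_j\ge1$ for $j<n$, we get
\[
\|(1-A_{-\delta})K_n\|_{\rm HS}^2\le\int_{-\infty}^{-\delta}N(z)\,dz\le e^{u\delta}\int_\R e^{uz}N(z)\,dz=\bigO(\epsilon^{-3/2}e^{-s^5}).
\]

For the second estimate, let $L=t\alpha/2\sim s^{14}/2$ and $g(x)=e^{-\alpha\epsilon^2(x-L)^2/2}$. We have $t^{-1}+\alpha\epsilon^2=\alpha^{-1}$ and $t-2\alpha\epsilon^2L=\alpha$. Comparing \eqref{eq:Ok} with \eqref{eq:Mehler}, we obtain the exact identity
\[
g(x)\mathcal A_t(x,y)g(y)=C_0\,\mathcal M(x,y),\qquad C_0=e^{t^3/12-B-\alpha\epsilon^2L^2}=1+o(1).
\]
Therefore $\int e^{tz}\widehat{g\psi_j}(z)^2dz=C_0q_j$, and
\[
\|(1-K_n)gA_\delta\|_{\rm HS}^2=\sum_{j\ge n}\int_\delta^\infty\widehat{g\psi_j}(z)^2dz\le C_0e^{-t\delta}\sum_{j\ge n}q_j=\frac{C_0e^{-t\delta}}{2\sinh\epsilon\tau}=\bigO(ne^{-s^5}).
\]
It remains to make $g$ monotone. Let $m=\max\{g,\sqrt{\chi/2}\}$ on $(-\infty,L]$ and $m=1$ on $[L,\infty)$. This function is nondecreasing and satisfies $\chi\le2m^2$. It equals $g$ on $[-L,L]$, because $g(-L)\to1$. By \eqref{eq:diag},
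\[
\|(m-g)A_\delta\|_{\rm HS}^2\le\int_{-\infty}^{-L}\chi(x)K^{\Ai}(x,x)\,dx+\int_L^\infty K^{\Ai}(x,x)\,dx=\bigO(e^{u_0(2r-L)}),
\]
which is much smaller than $e^{-s^5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GUE}]
We use \eqref{eq:dets} and Lemma \ref{lem:minmax}. For the upper bound, take $r=s-\delta$, $P=K_n$, $P'=A_{-\delta}$, and $m=1$. For the lower bound, take $r=s+\delta$, $P=A_\delta$, $P'=K_n$, and $m$ from Lemma \ref{lem:incl}. In both cases $\kappa^2=\bigO(ne^{-s^5})$, so $2n\kappa^{2/3}+2\kappa^2\le e^{-s^4}$.
\end{proof}

\section{The equilibrium measure}\label{sec:eq}

\subsection{Heuristics}

If the $n$ charges in $Z_n(V)$ are smeared out, one is led to the minimal energy
\[
E_n(V)=\min_\mu I_V(\mu),\qquad I_V(\mu)=\int V\,d\mu-\iint\log|x-y|\,d\mu(x)\,d\mu(y),
\]
where $\mu$ runs over positive measures of mass $n$. We expect that $\log Q_n(r)\approx E_n(W)-E_n(V_r)$. The $r$-derivative of $E_n(V_r)$ is the total force $\int f'(x+r)\,d\mu(x)$ with which the gas is pushed to the left, and we compute this force in Proposition \ref{prop:endpoint}. The cost of smearing will be controlled by the variation of the density, which we bound in Proposition \ref{prop:var}.

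\subsection{Description of $\mu$}

Let $V$ be real analytic on $\R$ with $\inf V''>0$. The following facts are classical; see \cite[Chapters I and IV]{ST} or \cite[Chapter 6]{Deift}.
\begin{itemize}
\item[(a)] The minimizer $\mu$ is unique, and its support is an interval $[a,b]=[c-R,c+R]$. For some constant $\ell$,
\begin{equation}\label{eq:EL}
V(x)\ge\ell+2\int\log|x-y|\,d\mu(y)\quad\text{on }\R,\text{ with equality on }[a,b].
\end{equation}
\item[(b)] If $V'(c+R\cos\theta)=\sum_{k\ge0}v_k\cos k\theta$, then $c$, $R$, and the density $\rho$ of $\mu$ satisfy
\begin{equation}\label{eq:cheb}
v_0=0,\qquad Rv_1=4n,\qquad\rho(c+R\cos\theta)=\frac1{2\pi}\sum_{k\ge1}v_k\sin k\theta\quad(0\le\theta\le\pi).
\end{equation}
\item[(c)] Equivalently, $\rho(x)=\sqrt{(b-x)(x-a)}\,h(x)$, where
\begin{equation}\label{eq:h}
h(x)=\frac1{2\pi^2}\int_0^\pi D(x,c+R\cos\theta)\,d\theta,\qquad D(x,y)=\frac{V'(x)-V'(y)}{x-y}>0.
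\end{equation}
\end{itemize}
For $V=W$, the support is $[-2R_0,0]$, the function $h=\epsilon/\pi$ is constant, and $\rho(x)\le\sqrt{|x|}/\pi$. In the rest of this section $V=V_r$, with $0\le r\le s+1$, and we denote the minimizer by $\mu_r$.

\subsection{Estimates for the endpoint $b$}

Define the smooth, increasing, convex function
\begin{equation}\label{def:G}
G(\beta)=\frac1\pi\int_0^\infty f'(\beta-u)\sqrt u\,du,\qquad\text{so that}\qquad G'(\beta)=\frac1{2\pi}\int_0^\infty f'(\beta-u)\frac{du}{\sqrt u}.
\end{equation}
Since $0\le f'(x)\le\gamma\min\{1,e^{\gamma x}\}$, we have
\begin{equation}\label{eq:Gbound}
G(\beta)=\bigO(s^2),\qquad G'(\beta)=\bigO(s)\qquad\text{for }\beta\le2s.
\end{equation}

\begin{proposition}\label{prop:endpoint}
The number $\beta=b+r$ satisfies
\[
\beta+2G'(\beta)=r+\bigO(\epsilon s^2),\qquad\int f'(x+r)\,d\mu_r(x)=G(\beta)+G'(\beta)^2+\bigO(\epsilon s^3).
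\]
\end{proposition}

\begin{proof}
Write $f'(c+r+R\cos\theta)=\sum_{k\ge0}f_k\cos k\theta$. As $f'$ increases from $0$ to $\gamma$, both $f_0$ and $f_1$ lie in $[0,2\gamma]$. We have $v_0=2\epsilon(c+R_0)+f_0$ and $v_1=2\epsilon R+f_1$, so the first two equations in \eqref{eq:cheb} become
\begin{equation}\label{eq:cR}
c=-R_0-\frac{f_0}{2\epsilon},\qquad R=R_0-\frac{f_1}{2\epsilon}\,\frac R{R+R_0}.
\end{equation}
In particular $\beta\le r$, $R\le R_0$, and $R/R_0=1+\bigO(\epsilon s)$. The substitution $u=R(1-\cos\theta)$ gives
\[
f_0=\frac1\pi\int_0^{2R}\frac{f'(\beta-u)\,du}{\sqrt{u(2R-u)}},\qquad
f_1=\frac2\pi\int_0^{2R}\Big(1-\frac uR\Big)\frac{f'(\beta-u)\,du}{\sqrt{u(2R-u)}}.
\]
Moreover, the coefficient of $\sin\theta$ in $(\sum f_k\cos k\theta)(\sum f_k\sin k\theta)=\frac12\operatorname{Im}\big[(\sum f_ke^{ik\theta})^2\big]$ is $f_0f_1$. Hence the last equation in \eqref{eq:cheb} gives
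\begin{equation}\label{eq:force}
\int f'(x+r)\,d\mu_r(x)=\frac\epsilon\pi\int_0^{2R}f'(\beta-u)\sqrt{u(2R-u)}\,du+\frac R4f_0f_1 .
\end{equation}
For $u>3s$ we have $f'(\beta-u)\le\gamma e^{-\gamma u/2}$. The contribution of this range to the three $u$-integrals above, and to those in \eqref{def:G}, is thus exponentially small in $s$. For $u\le3s$, both $\epsilon^2(2R-u)$ and $1-u/R$ are $1+\bigO(\epsilon s)$. By \eqref{eq:Gbound}, it follows that
\[
\frac{f_0}{2\epsilon}=G'(\beta)+\bigO(\epsilon s^2),\qquad\frac{f_1}{4\epsilon}=G'(\beta)+\bigO(\epsilon s^2),
\]
and that the first term on the right of \eqref{eq:force} is $G(\beta)+\bigO(\epsilon s^3)$. Inserting this into \eqref{eq:cR} and \eqref{eq:force}, with $b=c+R$, proves both statements.
\end{proof}

\subsection{Properties of $h$}

\begin{proposition}\label{prop:var}
We have $\int_a^b|h'/h|\,dx=\bigO(\log n)$.
\end{proposition}

\begin{proof}
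Note that $0\le f''(x)\le\gamma^2e^{-\gamma|x|}$ and $|f'''|\le\gamma f''$. Since $D(x,y)$ is the average of $V_r''$ between $x$ and $y$, we have $D\ge2\epsilon$ and $|\partial_xD|\le\gamma D$ everywhere.

Suppose now that $\xi:=|x+r|\ge\xi_0:=2\gamma^{-1}\log n$. We claim that $|\partial_xD|\le2D/\xi$. If $|x-y|\ge\xi/2$, this follows from
\[
\partial_xD=\frac{V_r''(x)-D}{x-y},\qquad0\le V_r''(x)\le2\epsilon+\gamma^2n^{-2}\le2D.
\]
If $|x-y|<\xi/2$, the bound on $f'''$ gives $\xi|\partial_xD|\le\gamma^3\xi e^{-\gamma\xi/2}\le2\gamma^2n^{-1}\log n\le2D$.

By \eqref{eq:h}, we conclude that $|h'/h|\le\gamma$ everywhere, and that $|h'/h|\le2/\xi$ for $\xi\ge\xi_0$. As $b-a\le n$, the integral is at most $2\gamma\xi_0+4\log(1+n/\xi_0)=\bigO(\log n)$.
\end{proof}

\section{Asymptotic analysis for $Z_n$}\label{sec:Z}

The main result of this section holds for every $n\ge2$ and does not use the special form of our potentials.

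\begin{theorem}\label{thm:Z}
Let $V$ be real analytic with $\inf V''>0$, and let $\Lambda=\int_a^b|h'/h|\,dx$. With an absolute constant $C$,
\[
-C(\Lambda+\log n)\log n\le\log Z_n(V)-n\log2\pi+E_n(V)\le0 .
\]
\end{theorem}

Both bounds come from a change of variables to the circular unitary ensemble, the probability measure $\frac1{n!(2\pi)^n}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2\prod_j d\theta_j$. We need two facts about it. First \cite{Mehta}, its one- and two-point correlation functions are $\frac n{2\pi}$ and $(\frac n{2\pi})^2-S(\theta-\theta')^2$, where
\begin{equation}\label{eq:S}
S(u)=\frac{\sin(nu/2)}{2\pi\sin(u/2)},\qquad\int_0^{2\pi}S(u)^2du=\frac n{2\pi}.
\end{equation}
Second, if $U$ is a continuous real function on the circle, with Fourier coefficients $U_k$ and $U_0=0$, then
\begin{equation}\label{eq:Szego}
\E_{\rm CUE}\exp\sum_{j=1}^nU(\theta_j)\le\exp\sum_{k\ge1}k|U_k|^2 .
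\end{equation}
Indeed, the left side is the Toeplitz determinant with symbol $e^U$. It is nondecreasing in $n$, and it tends to the right side by the strong Szeg\H{o} theorem; see \cite[Theorems 1.1, 2.4, and 4.1]{Simon}.

\subsection{Upper bound}

Put $\theta(x)=2\arctan x$ and $\omega(x)=dx/d\theta=(1+x^2)/2$. Then
\begin{equation}\label{eq:Cayley}
(x-y)^2=|e^{i\theta(x)}-e^{i\theta(y)}|^2\,\omega(x)\,\omega(y).
\end{equation}
Let $U(\theta)=-2\int\log|e^{i\theta}-e^{i\theta(y)}|\,d\mu(y)$. This function is continuous, because $\mu$ has a bounded density and compact support. Its Fourier coefficients are $U_0=0$ and $U_k=|k|^{-1}\int e^{-ik\theta(y)}d\mu(y)$. By Parseval's identity, $\int U(\theta(x))\,d\mu(x)=2\sum_{k\ge1}k|U_k|^2$.

With $\ell'=\ell+\int\log\omega\,d\mu$, equations \eqref{eq:EL} and \eqref{eq:Cayley} give
\[
\omega(x)^ne^{-V(x)}\le e^{U(\theta(x))-\ell'},\qquad
E_n(V)=n\ell+\iint\log|x-y|\,d\mu\,d\mu=n\ell'-\sum_{k\ge1}k|U_k|^2 .
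\]
Changing variables to $x_j=\tan(\theta_j/2)$ and using \eqref{eq:Szego}, we obtain
\[
\frac{Z_n(V)}{(2\pi)^n}=\E_{\rm CUE}\prod_{j=1}^n\omega(x_j)^ne^{-V(x_j)}\le e^{-n\ell'}\,\E_{\rm CUE}\,e^{\sum_jU(\theta_j)}\le e^{-E_n(V)} .
\]

\subsection{Lower bound}

Define $X:(0,2\pi)\to(a,b)$ by $\mu([a,X(\theta)])=n\theta/(2\pi)$, and put
\[
J(\theta,\theta')=\log\frac{|X(\theta)-X(\theta')|}{|e^{i\theta}-e^{i\theta'}|},\qquad J(\theta,\theta)=\log X'(\theta).
\]
Both functions are integrable, since $\rho$ is bounded. We restrict the integral $Z_n(V)$ to $(a,b)^n$, substitute $x_j=X(\theta_j)$, and apply Jensen's inequality. By \eqref{eq:S},
\begin{align}
\log\frac{Z_n(V)}{(2\pi)^n}&\ge\E_{\rm CUE}\Big[\sum_{j,k}J(\theta_j,\theta_k)-\sum_jV(X(\theta_j))\Big]\nonumber\\
&=-E_n(V)-\iint\widetilde J(\theta,\theta')\,S(\theta-\theta')^2\,d\theta\,d\theta',\label{eq:Jensen}
\end{align}
where $\widetilde J(\theta,\theta')=J(\theta,\theta')-\frac12J(\theta,\theta)-\frac12J(\theta',\theta')$. Here we used that $\log|e^{i\theta}-e^{i\theta'}|$ has mean zero.

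Let $0<\theta<\theta+u<2\pi$, and write $x=X(\theta)$, $y=X(\theta+u)$. Then
\[
\widetilde J(\theta,\theta+u)=\log\frac u{2\sin(u/2)}+\log\frac{(y-x)\sqrt{\rho(x)\rho(y)}}{\mu([x,y])}.
\]
The square root factor $\rho/h$ is concave, so its average over $[x,y]$ is at least the geometric mean of its values at $x$ and $y$. The last term is therefore at most
\[
\log\frac{\sqrt{h(x)h(y)}}{\min_{[x,y]}h}\le\int_x^y|h'/h| .
\]
Now fix $u$ and put $v=\min\{u,2\pi-u\}$. A given point belongs to $[x,y]$ for a set of $\theta\in(0,2\pi-u)$ of measure at most $v$. Hence
\[
\int_0^{2\pi-u}\widetilde J(\theta,\theta+u)\,d\theta\le(2\pi-u)\log\frac u{2\sin(u/2)}+v\Lambda\le Cv\Big(\log\frac{10}v+\Lambda\Big).
\]
Since $S(u)^2\le\min\{n^2,v^{-2}\}$, the double integral in \eqref{eq:Jensen} is at most
\[
4C\int_0^\pi v\Big(\log\frac{10}v+\Lambda\Big)\min\{n^2,v^{-2}\}\,dv\le C'(\Lambda+\log n)\log n .
\]
This proves Theorem \ref{thm:Z}. \qed

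\medskip

We apply the theorem to $W$, for which $\Lambda=0$, and to $V_r$, for which $\Lambda=\bigO(\log n)$ by Proposition \ref{prop:var}.

\begin{corollary}\label{cor:Qn}
Uniformly for $0\le r\le s+1$, we have $\log Q_n(r)=E_n(W)-E_n(V_r)+\bigO(\log^2s)$.
\end{corollary}

\section{Asymptotics for $Q(s,T)$ as $s\to\infty$}\label{sec:Q}

\subsection{Derivative of the energy}

Define
\begin{equation}\label{def:p}
p(r)=\min_{\beta\in\R}\Big\{\frac{(r-\beta)^2}4+G(\beta)\Big\}.
\end{equation}
The minimizer is the unique solution of $\beta+2G'(\beta)=r$. At this point, $p(r)=G(\beta)+G'(\beta)^2$ and $p'(r)=G'(\beta)$. So \eqref{eq:Gbound} gives
\begin{equation}\label{eq:pbound}
p(r)=\bigO(s^2),\qquad p'(r)=\bigO(s)\qquad\text{for }r\le2s.
\end{equation}

\begin{proposition}\label{prop:logQ}
We have $\log Q(s,T)=-\int_0^sp(r)\,dr+\bigO(\log^2s)$.
\end{proposition}

\begin{proof}
The function $r\mapsto E_n(V_r)$ is Lipschitz, with constant $n\gamma$. The smooth function $r'\mapsto I_{V_{r'}}(\mu_r)$ lies above it and touches it at $r'=r$. Hence, for almost every $r\in[0,s+1]$,
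\[
\frac d{dr}E_n(V_r)=\int f'(x+r)\,d\mu_r(x)=p(r)+\bigO(\epsilon s^3),
\]
by Proposition \ref{prop:endpoint} and \eqref{eq:pbound}. At $r=0$, testing with the minimizer for $W$ gives
\[
0\le E_n(V_0)-E_n(W)\le\frac1\pi\int_0^\infty e^{-\gamma u}\sqrt u\,du=\bigO(1).
\]
Since $\epsilon s^4$ and $\delta s^2$ are bounded, Corollary \ref{cor:Qn} yields
\[
\log Q_n(s\pm\delta)=-\int_0^sp(r)\,dr+\bigO(\log^2s).
\]
The right side is $\bigO(s^3)$, so the terms $e^{-s^4}$ in Theorem \ref{thm:GUE} are negligible.
\end{proof}

\subsection{Integration of the derivative}

Theorem \ref{thm:main} follows from Proposition \ref{prop:logQ} and the next computation.

\begin{proposition}
We have $\int_0^sp(r)\,dr=\Phi(s,T)+\bigO(\log s)$.
\end{proposition}

\begin{proof}
\emph{The leading term.} Replacing $f(x)$ by $\gamma x_+$ turns $G$ into $G_0(\beta)=\frac{2\gamma}{3\pi}\beta_+^{3/2}$. Let $p_0(r)$ be the corresponding minimum in \eqref{def:p}. For $r\ge0$, it is attained at the point $\beta_0=\beta_0(r)$ given by
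\begin{equation}\label{eq:beta0}
r=\beta_0+\frac{2\gamma}\pi\sqrt{\beta_0},\qquad\text{that is,}\qquad\sqrt{\beta_0}=\frac\gamma\pi(q-1),\quad q=\sqrt{1+\pi^2r/\gamma^2}.
\end{equation}
Thus $p_0(r)=\frac{\gamma^4}{\pi^4}\big((q-1)^2+\frac23(q-1)^3\big)=\gamma^4\phi'(r/\gamma^2)$, and
\begin{equation}\label{eq:lead}
\int_0^sp_0(r)\,dr=T^2\phi(sT^{-2/3}).
\end{equation}

\emph{The correction.} The function $\sigma'$ is an even probability density with exponential tails and variance $\pi^2/3$. Integrating by parts in \eqref{def:G}, we find
\[
\Delta(\beta):=G(\beta)-G_0(\beta)=\gamma^{-1/2}\Delta_1(\gamma\beta),\qquad
\Delta_1(u)=\frac2{3\pi}\int_\R\big((u-\xi)_+^{3/2}-u_+^{3/2}\big)\sigma'(\xi)\,d\xi .
\]
The function $\Delta_1$ is $C^1$, and it is nonnegative by Jensen's inequality. Taylor expansion on $|\xi|\le u/2$ shows that
\begin{equation}\label{eq:Delta}
\Delta_1(u)=\frac\pi{12\sqrt u}+\bigO(u^{-3/2}),\qquad\Delta_1'(u)=\bigO(u^{-3/2})\qquad\text{as }u\to+\infty.
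\end{equation}
The function minimized in \eqref{def:p} has second derivative at least $1/2$. At $\beta_0$, its value is $p_0+\Delta(\beta_0)$ and its slope is $\Delta'(\beta_0)$. Together with $G\ge G_0$, this gives
\begin{equation}\label{eq:sandwich}
\max\big\{0,\ \Delta(\beta_0)-\Delta'(\beta_0)^2\big\}\le p-p_0\le\Delta(\beta_0).
\end{equation}

We integrate $p-p_0$ in the variable $\beta_0$. By \eqref{eq:beta0}, $dr=\big(1+\frac\gamma{\pi\sqrt{\beta_0}}\big)d\beta_0$ and $1\le\beta_0(s)\le s$. Since $\Delta_1(u)\le C(1+u)^{-1/2}$ for $u\ge0$, the range $\beta_0\le1$ contributes a nonnegative amount which is at most
\[
C\gamma^{-1/2}+C\int_0^\gamma\frac{du}{\sqrt{u(1+u)}}=\bigO(\log s).
\]
For $\beta_0\ge1$, equations \eqref{eq:Delta} and \eqref{eq:sandwich} give $p-p_0=\frac\pi{12\gamma\sqrt{\beta_0}}+\bigO(\gamma^{-2}\beta_0^{-3/2})$. This range therefore contributes
\[
\frac{\pi\sqrt{\beta_0(s)}}{6\gamma}+\frac1{12}\log\beta_0(s)+\bigO(1)=\frac16\sqrt{1+\frac{\pi^2s}{T^{2/3}}}+\bigO(\log s).
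\]
Adding \eqref{eq:lead} proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACQ} G. Amir, I. Corwin, and J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions, \emph{Comm. Pure Appl. Math.} 64 (2011), 466--537.

\bibitem{BW} E. Basor and H. Widom, Determinants of Airy operators and applications to random matrices, \emph{J. Stat. Phys.} 96 (1999), 1--20.

\bibitem{BFG} F. Bekerman, A. Figalli, and A. Guionnet, Transport maps for $\beta$-matrix models and universality, \emph{Comm. Math. Phys.} 338 (2015), 589--619.

\bibitem{BG} A. Borodin and V. Gorin, Moments match between the KPZ equation and the Airy point process, \emph{SIGMA} 12 (2016), 102.

\bibitem{CC} M. Cafasso and T. Claeys, A Riemann--Hilbert approach to the lower tail of the Kardar--Parisi--Zhang equation, \emph{Comm. Pure Appl. Math.} 75 (2022), 493--540; arXiv:1910.02493.

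\bibitem{CCR} C. Charlier, T. Claeys, and G. Ruzza, Uniform tail asymptotics for Airy kernel determinant solutions to KdV and for the narrow wedge solution to KPZ, \emph{J. Funct. Anal.} 283 (2022), 109608; arXiv:2111.14569.

\bibitem{CG} I. Corwin and P. Ghosal, Lower tail of the KPZ equation, \emph{Duke Math. J.} 169 (2020), 1329--1395.

\bibitem{CGKLT} I. Corwin, P. Ghosal, A. Krajenbrink, P. Le Doussal, and L.-C. Tsai, Coulomb-gas electrostatics controls large fluctuations of the Kardar--Parisi--Zhang equation, \emph{Phys. Rev. Lett.} 121 (2018), 060201.

\bibitem{Deift} P. Deift, \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach}, Courant Lecture Notes 3, 1999.

\bibitem{Joh88} K. Johansson, On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations, \emph{Bull. Sci. Math.} 112 (1988), 257--304.

\bibitem{Joh07} K. Johansson, From Gumbel to Tracy--Widom, \emph{Probab. Theory Related Fields} 138 (2007), 75--112.

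\bibitem{KPZ} M. Kardar, G. Parisi, and Y.-C. Zhang, Dynamic scaling of growing interfaces, \emph{Phys. Rev. Lett.} 56 (1986), 889--892.

\bibitem{KLD} A. Krajenbrink and P. Le Doussal, Linear statistics and pushed Coulomb gas at the edge of $\beta$ random matrices: four paths to large deviations, arXiv:1811.00509.

\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{Ok} A. Okounkov, Generating functions for intersection numbers on moduli spaces of curves, \emph{Int. Math. Res. Not.} (2002), 933--957.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{SMP} P. Sasorov, B. Meerson, and S. Prolhac, Large deviations of surface height in the $1+1$-dimensional Kardar--Parisi--Zhang equation: exact long-time results for $\lambda H<0$, \emph{J. Stat. Mech.} (2017), 063203.

\bibitem{Shch} M. Shcherbina, Change of variables as a method to study general $\beta$-models: bulk universality, \emph{J. Math. Phys.} 55 (2014), 043504.

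\bibitem{Simon} B. Simon, The sharp form of the strong Szeg\H{o} theorem, \emph{Contemp. Math.} 387 (2005), 253--275; arXiv:math/0402110.

\bibitem{Tsai} L.-C. Tsai, Exact lower-tail large deviations of the KPZ equation, \emph{Duke Math. J.} 171 (2022), 1879--1922.

\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Zhong1} C. Zhong, Large deviation bounds for the Airy point process, arXiv:1910.00797.

\bibitem{Zhong2} C. Zhong, Large deviation principle for the Airy point process, arXiv:2404.06006.

\end{thebibliography}

\end{document}
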